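\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\title{The real spectral triple on $SU_q(2)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Com}{\mathcal{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lt}{\triangleright}
\newcommand{\ox}{\otimes}
\newcommand{\piop}{\pi^{\prime\circ}}
\newcommand{\up}{{\mathord{\uparrow}}}
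\newcommand{\dn}{{\mathord{\downarrow}}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of D\k{a}browski, Landi, Sitarz,
van Suijlekom and V\'arilly that $SU_q(2)$ carries an equivariant,
isospectral, $3^+$-summable spectral triple, whose real structure has
the commutant and first-order properties modulo infinitesimals of every
order. Conjugating the right action by $q^{D/2}$, or by $q^{-D/2}$,
makes it commute exactly with the left action. Both properties, and the
boundedness of commutators with $D$, follow by comparing these two
conjugates. No matrix element of either action is computed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper gives a new proof of the main result of~\cite{DLSSV}, namely
Theorems~5.3 and~7.4 there. These assert that an equivariant operator
$D$ with the spectrum of the Dirac operator of the round $3$-sphere
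defines a $3^+$-summable spectral triple over $\A(SU_q(2))$, and that a
certain conjugation $J$ satisfies the commutant and first-order axioms
of~\cite{ConnesReal} modulo an ideal $\K_q$ of rapidly decaying
operators. We work with the same representation, the same $D$ and~$J$,
and the same ideal.

The original proof determines all matrix elements of the left and right
spin representations, replaces these by approximate representations, and
checks the commutators of generators with a symbolic computer program.
Chakraborty and Pal~\cite{CP} used those matrix elements to relate the
triple to their own earlier one. Neshveyev and Tuset~\cite{NT} obtained
bounded commutators for all $q$-deformed simply connected simple compact
groups, by means of a Drinfeld twist and the Knizhnik--Zamolodchikov
equations. They also noted that for $SU_q(2)$ an exponential of~$D$ is
given by $R^*R$, where $R$ is the $R$-matrix.

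The work closest to ours is that of Wagner~\cite{Wagner}. In his study
of the Podle\'s spheres he expressed $J$ through the Tomita operator and
the $R$-matrix, as the antiunitary part of an operator which has the
commutant property exactly. That idea is the substance of our
Section~\ref{sec:J}, where we prove the form of it that we need. Wagner
takes the bounded commutators and the approximate axioms
from~\cite{DLSSV}. Our contribution is to show that the exact
commutation \emph{implies} all of them, in a few lines.

\vspace{6pt}

Section~\ref{sec:prelim} lists the textbook facts about $SU_q(2)$ which
we use, and Section~\ref{sec:spinors} defines the spinors and the Dirac
operator. Section~\ref{sec:J} contains the only computation, the polar
decomposition of a triangular $2 \times 2$ matrix. It shows that the
right action has two bounded conjugates which commute with the left
action. In Section~\ref{sec:triple} we compare them. Their off-diagonal
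blocks give the required decay, and their diagonal blocks give two
linear equations whose solution proves the theorem. No result
of~\cite{DLSSV} is assumed.

\section{Algebraic preliminaries}
\label{sec:prelim}

Throughout, $0 < q < 1$ and $[n] := (q^n - q^{-n})/(q - q^{-1})$. Our
conventions agree with those of~\cite{DLSSV}.

\begin{defn}
The $*$-algebra $\A = \A(SU_q(2))$ has generators $a,b$ and relations
$$
ba = qab, \quad b^*a = qab^*, \quad bb^* = b^*b, \quad
a^*a + q^2b^*b = aa^* + bb^* = 1.
$$
The Hopf $*$-algebra $\U = \U_q(su(2))$ has generators $e = f^*$, $f$
and an invertible $k = k^*$, with
\begin{gather*}
ek = qke, \qquad kf = qfk, \qquad k^2 - k^{-2} = (q - q^{-1})(fe - ef),
\\
\Delta k = k \ox k, \qquad \Delta e = e \ox k + k^{-1} \ox e, \qquad
\Delta f = f \ox k + k^{-1} \ox f.
\end{gather*}
For $l = 0,\half,1,\dots$, its spin $l$ representation $\sigma_l$ is
given on an orthonormal basis $\ket{lm}$, $m = -l,\dots,l$, by
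$\sigma_l(e) = \sigma_l(f)^*$ and
\begin{equation}
\sigma_l(k)\ket{lm} = q^m \ket{lm}, \qquad
\sigma_l(f)\ket{lm} = \sqrt{[l-m][l+m+1]}\,\ket{l,m+1}.
\label{eq:irreps}
\end{equation}
\end{defn}

We need the following standard facts from Peter--Weyl theory;
see~\cite[Chap.~4]{KS}, where $e$ and $f$ are interchanged. The algebra
$\A$ is a Hopf $*$-algebra paired with~$\U$. It has a basis $t^l_{mn}$
such that $\langle h, t^l_{mn}\rangle$ is the $(m,n)$ entry
of~$\sigma_l(h)$, and the elements of spin~$\half$ are $a$, $b$,
$-qb^*$ and~$a^*$.

\begin{enumerate}
\item[(a)]
With $\psi$ the Haar state, the vectors
$\ket{lmn} := q^m [2l+1]^{1/2}\, t^l_{mn}$ are orthonormal for the
scalar product $\psi(x^*y)$. Left multiplication gives a bounded
$*$-representation $\pi$ of~$\A$ on the completion~$\H_\psi$.

\item[(b)]
The product of $t^{1/2}_{rs}$ and $t^l_{mn}$ is a linear combination of
basis elements of spins $l \pm \half$.

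\item[(c)]
The involution is
$(t^l_{mn})^* = (-1)^{2l+m+n} q^{n-m}\, t^l_{-m,-n}$.
\end{enumerate}

Let $\tau$ be the antiautomorphism of $\U$ with $\tau(k) = k$,
$\tau(f) = qe$, $\tau(e) = q^{-1}f$; it preserves the coproduct. In
Sweedler notation, the formulas
$$
\la(h)x = h \cdot x := \langle \tau(h), x_{(1)}\rangle\, x_{(2)},
\qquad
\rho(h)x = h \lt x := x_{(1)}\, \langle h, x_{(2)}\rangle
$$
define two commuting module algebra structures on~$\A$. Thus
\begin{equation}
\la(h)\,\pi(x) = \pi(h_{(1)} \cdot x)\,\la(h_{(2)}), \qquad
\rho(h)\,\pi(x) = \pi(h_{(1)} \lt x)\,\rho(h_{(2)}).
\label{eq:equivariance}
\end{equation}
On $\ket{lmn}$, the representation $\la$ acts by~$\sigma_l$ on the
index~$m$, and $\rho$ acts by~$\sigma_l$ on the index~$n$.

The Tomita conjugation is the antiunitary involution
\begin{equation}
J_\psi \ket{lmn} := (-1)^{2l+m+n}\, \ket{l,-m,-n}.
\label{eq:Tomita}
\end{equation}
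By (c), $J_\psi x = (k^{-1} \cdot (k^{-1} \lt x))^*$ for $x \in \A$.
Since $k$ is grouplike, this map reverses products. Hence
$J_\psi \pi(x) J_\psi$ is right multiplication by $J_\psi x$, and
\begin{equation}
[J_\psi \pi(x) J_\psi, \pi(y)] = 0 \qquad (x,y \in \A).
\label{eq:left-right}
\end{equation}

\section{Spinors and the Dirac operator}
\label{sec:spinors}

Let $\ket{\pm}$ be the basis $\ket{\half,\pm\half}$ of~$\C^2$. The
spinor space $\H := \H_\psi \ox \C^2$ has the dense subspace
$W := \A \ox \C^2$, on which we put
$$
\pi' := \pi \ox 1, \qquad
\la' := (\la \ox \sigma_{1/2})\Delta, \qquad
\rho' := \rho \ox 1.
$$
By coassociativity, \eqref{eq:equivariance} holds for $\pi',\la',\rho'$
too. Operator identities will be read on~$W$, and an operator which is
bounded on~$W$ is identified with its extension to~$\H$.

Fix $l$ and write $p := l + \half$. For $\mu = -p,\dots,p$ and
$n = -l,\dots,l$, set
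$$
u_{\mu n} := \ket{l,\mu-\half,n} \ox \ket{+}, \qquad
v_{\mu n} := \ket{l,\mu+\half,n} \ox \ket{-},
$$
where $u_{-p,n} = v_{p,n} = 0$, and
\begin{equation}
C_\mu := q^{-(p+\mu)/2} \sqrt{\frac{[p-\mu]}{[2p]}}, \qquad
S_\mu := q^{(p-\mu)/2} \sqrt{\frac{[p+\mu]}{[2p]}}.
\label{eq:CS}
\end{equation}
The Clebsch--Gordan decomposition of $\sigma_l \ox \sigma_{1/2}$
\cite[Chap.~3]{KS} says that the vectors
\begin{equation}
\begin{aligned}
\ket{j\mu n\dn} &:= S_\mu u_{\mu n} + C_\mu v_{\mu n},
&\qquad j &= l + \half,
\\
\ket{j\mu n\up} &:= C_\mu u_{\mu n} - S_\mu v_{\mu n},
&\qquad j &= l - \half \geq 0,
\end{aligned}
\label{eq:basis}
\end{equation}
with $|\mu| \leq j$, form an orthonormal basis of~$W$ as $l$ varies, and
that $\la'$ acts on the index~$\mu$ by~$\sigma_j$. Clearly $\rho'$ acts
on the index~$n$ by~$\sigma_l$. For $s \in \{\up,\dn\}$, let $W_j^s$ be
the span of the $\ket{j\mu ns}$ with given~$j$, so that
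\begin{equation}
\dim W_j^\up = (2j+1)(2j+2), \qquad \dim W_j^\dn = 2j(2j+1).
\label{eq:dims}
\end{equation}
Let $P^s$ be the orthogonal projector onto the closure of
$\bigoplus_j W_j^s$.

\begin{defn}
\label{df:Dirac}
Choose real constants $c_1^s, c_2^s$ with $c_1^\up, c_1^\dn \neq 0$. The
Dirac operator $D$ is the selfadjoint operator with core~$W$ that acts
on $W_j^s$ as the scalar $c_1^s j + c_2^s$.
\end{defn}

The \emph{classical} choice of eigenvalues is $2j + \tfrac32$
on~$W_j^\up$ and $-(2j + \half)$ on~$W_j^\dn$. With the multiplicities
\eqref{eq:dims}, this is the Dirac spectrum of the round
$3$-sphere~\cite{Baer}.

\begin{defn}
Let $L_q$ act on each $W_j^s$ as $q^j$, and let $\K_q$ be the two-sided
ideal of $\B(\H)$ which it generates.
\end{defn}

By \eqref{eq:dims}, the $r$-th singular value of $L_q$ is
$O(e^{-c r^{1/3}})$ for some $c > 0$. Every element of~$\K_q$ is
therefore an infinitesimal of every order.

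We shall use two more diagonal operators. Let $E$ act on the vectors
\eqref{eq:basis} as $q^p = q^{l+1/2}$, and put
\begin{equation}
\La := E P^\up + E^{-1} P^\dn.
\label{eq:Lambda}
\end{equation}
Then $E = L_q(qP^\up + P^\dn)$ lies in~$\K_q$, and $DE = ED$ is bounded.
Both $\La$ and $\La^{-1}$ are unbounded. For the classical eigenvalues,
$\La = q^{D/2 + 1/4}$.

\section{The real structure}
\label{sec:J}

\begin{defn}
As in~\cite{DLSSV}, let $J$ be the antiunitary operator given by
\begin{equation}
J\ket{j\mu n\up} := i^{2(2j+\mu+n)} \ket{j,-\mu,-n,\up}, \qquad
J\ket{j\mu n\dn} := i^{2(2j-\mu-n)} \ket{j,-\mu,-n,\dn}.
\label{eq:J}
\end{equation}
The right action of $\A$ is the $*$-antirepresentation
$\piop(x) := J\pi'(x^*)J^{-1}$.
\end{defn}

Since $2(\mu+n)$ is odd, $J^2 = -1$. Since $J$ preserves each $W_j^s$,
it commutes with $D$, $P^s$, $\La$ and~$L_q$; in particular,
$J\K_qJ^{-1} = \K_q$. The phases in \eqref{eq:J} change sign when $\mu$
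or $n$ changes by~$1$, so \eqref{eq:irreps} gives the equivariance
of~$J$:
\begin{equation}
J\la'(k)J^{-1} = \la'(k^{-1}), \qquad J\la'(e)J^{-1} = -\la'(f),
\qquad\text{and likewise for } \rho'.
\label{eq:J-equivariance}
\end{equation}

We compare $J$ with the product conjugation $J_0 := J_\psi \ox \epsilon$,
where $\epsilon$ is the antiunitary operator on~$\C^2$ with
$\epsilon\ket{\pm} = \pm i\ket{\mp}$. Writing operators on~$W$ as
matrices in the basis $\ket{+},\ket{-}$, we define
$$
R := \begin{pmatrix}
q^{1/2}\la(k) & 0 \\ (q - q^{-1})\la(f) & q^{1/2}\la(k^{-1})
\end{pmatrix}.
$$

\begin{lem}
\label{lm:polar}
$J_0 R = J\La^{-1}$.
\end{lem}

\begin{proof}
Fix $l,\mu,n$. Write $u,v$ for $u_{\mu n},v_{\mu n}$, and $u',v'$ for
$u_{-\mu,-n},v_{-\mu,-n}$. Put
$\gamma := (q - q^{-1})\sqrt{[p-\mu][p+\mu]}$ and
$\omega := i^{2(2l+\mu+n)}$. By \eqref{eq:irreps} and \eqref{eq:Tomita},
$$
Ru = q^\mu u + \gamma v, \qquad Rv = q^{-\mu}v, \qquad
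J_0u = \omega v', \qquad J_0v = \omega u'.
$$
These formulas include the cases $\mu = \pm p$, where $\gamma = 0$. From
\eqref{eq:CS} we read off
\begin{align*}
C_{-\mu} &= q^{\mu-p} S_\mu, &
\gamma S_\mu &= (q^{2p+\mu} - q^{-\mu})\, C_\mu,
\\
S_{-\mu} &= q^{\mu+p} C_\mu, &
\gamma C_\mu &= (q^{-\mu} - q^{\mu-2p})\, S_\mu.
\end{align*}
Therefore
\begin{align*}
R\ket{j\mu n\dn} &= q^\mu S_\mu u + q^{\mu+2p} C_\mu v
= q^{p}\,(C_{-\mu}u + S_{-\mu}v),
\\
R\ket{j\mu n\up} &= q^\mu C_\mu u - q^{\mu-2p} S_\mu v
= q^{-p}\,(S_{-\mu}u - C_{-\mu}v).
\end{align*}
Applying $J_0$ gives $q^p\omega\,\ket{j,-\mu,-n,\dn}$ and
$-q^{-p}\omega\,\ket{j,-\mu,-n,\up}$, respectively. Finally, the phase
in \eqref{eq:J} is $-\omega$ for the arrow~$\up$, where $2j = 2l - 1$.
For the arrow~$\dn$, where $2j = 2l + 1$, it is
$i^{2-4(\mu+n)}\omega = \omega$.
\end{proof}

\begin{prop}
\label{pr:exact}
For every $y \in \A$, both $\La^{-1}\piop(y)\La$ and
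$\La\,\piop(y)\La^{-1}$ are bounded and commute with $\pi'(\A)$.
\end{prop}

\begin{proof}
Taking $h = k$, $k^{-1}$ and $f$ in \eqref{eq:equivariance}, we get
$R\,\pi'(x) = \widehat x\,R$, where
$$
\widehat x := \begin{pmatrix}
\pi(k \cdot x) & 0 \\
q^{-1/2}(q - q^{-1})\,\pi(f \cdot x) & \pi(k^{-1} \cdot x)
\end{pmatrix}.
$$
By Lemma~\ref{lm:polar}, $R$ is invertible on~$W$ and
$$
\La^{-1}\piop(x^*)\La = (J\La^{-1})\,\pi'(x)\,(J\La^{-1})^{-1}
= J_0\,\widehat x\,J_0^{-1}.
$$
The right hand side is a $2 \times 2$ matrix with entries in
$J_\psi\pi(\A)J_\psi$. It is thus bounded, and by \eqref{eq:left-right}
it commutes with $\pi'(\A)$. Its adjoint has the same two properties,
and agrees on~$W$ with $\La\,\piop(x)\La^{-1}$. As $x$ is arbitrary,
both assertions follow.
\end{proof}

\begin{rem}
Up to a scalar, $R$ is the universal $R$-matrix evaluated in
$\la \ox \sigma_{1/2}$. Lemma~\ref{lm:polar} contains the identity
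$R^*R = \La^{-2}$ of \cite[Sect.~2]{NT}, and exhibits $J$ as the
antiunitary part of~$J_0R$, in the spirit of~\cite{Wagner}.
\end{rem}

\section{Algebraic properties of the spectral triple}
\label{sec:triple}

Boundedness of the two conjugates forces the off-diagonal blocks of the
algebra to be small, because $\La$ is small on the ``up'' spinors and
large on the ``down'' ones.

\begin{lem}
\label{lm:corners}
Let $y \in \A$, and let $Y$ be $\piop(y)$ or $\pi'(y)$. Then the blocks
$P^\up YP^\dn$ and $P^\dn YP^\up$, and their commutators with~$D$, lie
in~$\K_q$.
\end{lem}

\begin{proof}
Conjugation by $J$ reduces the second case to the first, so let
$Y = \piop(y)$. By \eqref{eq:Lambda},
$$
P^\up YP^\dn = E\,P^\up(\La^{-1}Y\La)P^\dn\,E, \qquad
P^\dn YP^\up = E\,P^\dn(\La Y\La^{-1})P^\up\,E.
$$
By Proposition~\ref{pr:exact}, each block has the form $EBE$ with $B$
bounded. Since $E \in \K_q$ and $DE$ is bounded, both $EBE$ and
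$[D,EBE] = (DE)BE - EB(DE)$ lie in~$\K_q$.
\end{proof}

Consider now the commutant of the left action modulo~$\K_q$,
$$
\Com := \{\, T \in \B(\H) : [T,\pi'(x)] \in \K_q
\text{ for all } x \in \A \,\}.
$$
This is a unital algebra containing~$\K_q$. It contains
$\La^{\pm1}\piop(y)\La^{\mp1}$, by Proposition~\ref{pr:exact}. It also
contains $P^\up$ and $P^\dn = 1 - P^\up$, by Lemma~\ref{lm:corners} and
the identity $[P^\up,X] = P^\up XP^\dn - P^\dn XP^\up$.

To treat the diagonal blocks, we split a generator into parts which
raise and lower the spin. This splitting is also used
in~\cite{DLSSV,DAndrea}; here the two conjugates serve to separate the
parts.

\begin{prop}
\label{pr:commutant}
For every $y \in \A$, the operators $\piop(y)$ and $[D,\piop(y)]$ belong
to~$\Com$. In particular, the latter is bounded.
\end{prop}

\begin{proof}
By the Leibniz rule, we may assume that $y \in \{a,b,a^*,b^*\}$. Put
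$Y := \piop(y)$. In view of Lemma~\ref{lm:corners}, it is enough to show
that $P^sYP^s$ and $[D,P^sYP^s]$ belong to~$\Com$ for each arrow~$s$.

Since $J$ preserves~$l$, fact~(b) shows that $Y$ changes $l$ by
$\pm\half$. Hence on~$W$ we have $P^sYP^s = Y_+ + Y_-$, where $Y_\pm$
maps $W_j^s$ into $W_{j\pm1/2}^s$ and vanishes on spinors with the other
arrow. By \eqref{eq:Lambda}, the two operators
$P^s(\La^{\pm1}Y\La^{\mp1})P^s$ are, in some order,
$$
q^{1/2}\,Y_+ + q^{-1/2}\,Y_- \qquad\text{and}\qquad
q^{-1/2}\,Y_+ + q^{1/2}\,Y_- .
$$
Both are products of elements of~$\Com$. As $q - q^{-1} \neq 0$, we can
solve for $Y_+$ and $Y_-$, which therefore belong to~$\Com$. So do
$$
P^sYP^s = Y_+ + Y_- \qquad\text{and}\qquad
[D,P^sYP^s] = \half c_1^s\,(Y_+ - Y_-).
\eqno\qedhere
$$
\end{proof}

We can now collect the results.

\begin{thm}
\label{th:main}
Let $0 < q < 1$, let $D$ be as in Definition~\ref{df:Dirac}, and let
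$\A(SU_q(2))$ act on~$\H$ by~$\pi'$.
\begin{enumerate}
\item[\textup{(i)}]
$(\A(SU_q(2)),\H,D)$ is a $3^+$-summable spectral triple, equivariant
under $\la'$ and~$\rho'$. For the classical eigenvalues, it is
isospectral to the round $3$-sphere.

\item[\textup{(ii)}]
The antiunitary operator $J$ satisfies $J^2 = -1$, $JD = DJ$ and the
equivariance relations \eqref{eq:J-equivariance}.

\item[\textup{(iii)}]
For all $x,y \in \A(SU_q(2))$,
$$
[\piop(x),\pi'(y)] \in \K_q \qquad\text{and}\qquad
[\piop(x),[D,\pi'(y)]] \in \K_q.
$$
\end{enumerate}
\end{thm}

\begin{proof}
Part (ii) was checked after \eqref{eq:J}. Conjugation by~$J$ fixes $D$
and~$\K_q$ and, since $J^2 = -1$, it interchanges $\pi'(x)$ with
$\piop(x^*)$. Proposition~\ref{pr:commutant} says that $[D,\piop(y^*)]$
is bounded, and that
$$
[\pi'(x^*),\piop(y^*)] \in \K_q, \qquad
[\pi'(x^*),[D,\piop(y^*)]] \in \K_q.
$$
Conjugating by~$J$, we obtain (iii) and the boundedness of
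$[D,\pi'(y)]$ on~$W$. As $W$ is a core for~$D$ which $\pi'(y)$
preserves, $\pi'(y)$ also preserves the domain of~$D$.

By \eqref{eq:dims}, the number of eigenvalues of~$D$ in $[-t,t]$ is
finite and grows like~$t^3$. Thus $D$ has compact resolvent, and the
$r$-th singular value of $(1 + D^2)^{-1/2}$ is of order~$r^{-1/3}$,
which is $3^+$-summability. Finally, $D$ commutes with $\la'$
and~$\rho'$, because it is scalar on each of their invariant
subspaces~$W_j^s$. The classical spectrum was identified after
Definition~\ref{df:Dirac}.
\end{proof}

This establishes Theorems~5.3 and~7.4 of~\cite{DLSSV}. Proposition~7.3
of that paper also contains a converse, describing the equivariant
operators which satisfy the first-order condition. It is not part of
either theorem, and we have neither used nor reproved it.

\end{document}
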